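# Eigenvalues of finite Toeplitz matrices with absolutely/completely monotone entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the matrices $T_N=(a_{k-l}:0\le k,l<N)$, where $(a_k)$ and $(a_{-k})$ are completely monotone. We find a necessary and sufficient condition for all of these, generally non-normal, matrices to have real spectrum. The eigenvalues are then simple, interlace, and satisfy an exact quantisation rule. Whether or not the condition holds, we identify the limiting eigenvalue distribution, provided that the symbol has no pole on the boundary of its annulus of convergence. Finally, we locate individual non-real eigenvalues, which proves the formula predicted by Dai, Geary and Kadanoff for Fisher–Hartwig symbols.

## 1. Introduction

### 1.1. Main results

The subject of this article is the spectrum of the Toeplitz matrices
$$T_N=(a_{k-l}:0\le k,l<N),$$
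where $(a_k:k\ge1)$ and $(a_{-k}:k\ge1)$ are completely monotone. Kwaśnicki and Wszoła [10] showed that, under a winding condition, the corresponding infinite matrix has an expansion involving only real generalised eigenvalues. They named the eigenvalues of finite matrices as a goal for further work. We address three questions.

- When do the finite matrices inherit a real spectrum?
- When they do not, how are their eigenvalues distributed?
- Where are the individual eigenvalues?

We keep the setting of [10]. Except in Theorem 1.3, $(a_k:k\in\mathbb Z)$ is a summable two-sided *AM/CM sequence*:
$$a_{\pm k}=\int_{[0,1)}s^{k-1}\mu_\pm(ds)\qquad(k\ge1),$$
with nonzero nonnegative measures $\mu_\pm$. We choose $a_0$ so that $\sum_k a_k=0$. The *symbol* is
$$F(z)=-\sum_k a_kz^k=-a_0-\int\frac{z\,\mu_+(ds)}{1-sz}-\int\frac{\mu_-(ds)}{z-s}.$$
It is holomorphic outside $[0,r_-]\cup[r_+,\infty)$, where
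$$r_-=\max\operatorname{supp}\mu_-\in[0,1],\qquad r_+=1/\max\operatorname{supp}\mu_+\in[1,\infty].$$

The *spine* is $\Gamma=\{z:\operatorname{Im}z>0,\ F(z)\in\mathbb R\}$. By [10, Proposition 4.12], $F$ maps $\Gamma$ bijectively onto a bounded open set $\Lambda\subseteq(0,\infty)$, with real-analytic inverse $\gamma(\lambda)$. Each arc of $\Gamma$, oriented by increasing $\lambda$, begins on $(0,\infty)$. The spine *winds around* $0$ if one of its arcs ends on $(-\infty,0)$. We write $\vartheta_\lambda=\arg\gamma(\lambda)\in(0,\pi)$.

For $\lambda\in\Lambda$, let $(R_-(\lambda),1)$ and $(1,R_+(\lambda))$ be the largest, possibly empty, subintervals of $(0,\infty)$ of this form across which $1/(F-\lambda)$ extends holomorphically. We call $\lambda$ *oscillatory* if
$$R_-(\lambda)\le|\gamma(\lambda)|\le R_+(\lambda).$$
We will see that $R_\pm(\lambda)=r_\pm$, unless $r_\pm\in(0,\infty)$ is a pole of $F$. This exception occurs only when the corresponding tail of $(a_k)$ is geometric up to an exponentially smaller error.

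Let $\nu_N$ be the normalised counting measure of the eigenvalues of $-T_N$.

**Theorem 1.1.** *Assume that $\Gamma$ winds around $0$, or that neither $(a_k:k\ge1)$ nor $(a_{-k}:k\ge1)$ is a geometric progression with positive ratio. Then the following are equivalent:*

(a) *for every $N$, the eigenvalues of $T_N$ are real and simple, and they strictly interlace those of $T_{N+1}$;*

(b) *some subsequence of $(\nu_N)$ converges weakly to a measure supported in $\mathbb R$;*

(c) *every $\lambda\in\Lambda$ is oscillatory.*

*In this case $\Gamma$ is a single arc which winds around $0$. The eigenvalues $\lambda_{N,1}<\dots<\lambda_{N,N}$ of $-T_N$ lie in $\Lambda$, and $\lambda=\lambda_{N,j}$ is the unique solution of*
$$(N+1)\vartheta_\lambda+\vartheta^+_{N,\lambda}+\vartheta^-_{N,\lambda}=j\pi, \tag{1.1}$$
*where the phases, defined in (1.4), satisfy $-\pi<\vartheta^+_{N,\lambda}+\vartheta^-_{N,\lambda}<\tfrac32\pi$.*

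For $0<|\theta|<\pi$, let $\rho(\theta)$ be the point of $[r_-,r_+]\cap(0,\infty)$ at which $r\mapsto|\operatorname{Im}F(re^{i\theta})|$ is smallest. It is unique (see Section 6). The curve $\rho(\theta)e^{i\theta}$ follows the spine while the spine is in the annulus $r_-\le|z|\le r_+$, and it follows the boundary of the annulus otherwise.

**Theorem 1.2.** *Assume that neither $r_-$ nor $r_+$ is a pole of $F$ in $(0,\infty)$. Then $\nu_N$ converges weakly to the distribution $\nu$ of*
$$F\bigl(\rho(\theta)e^{i\theta}\bigr),\qquad\theta\text{ uniform on }(-\pi,\pi).$$
*Moreover, the proportion of eigenvalues of $T_N$ which are real converges to $\nu(\mathbb R)$.*

No regularity of $\mu_\pm$ is required. Under the assumption of Theorem 1.2, the two theorems show that all $T_N$ have real spectrum if and only if
$$\operatorname{Im}F(r_+e^{i\theta})\le0\le\operatorname{Im}F(r_-e^{i\theta})\qquad(0<\theta<\pi), \tag{1.2}$$
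where the corresponding inequality is omitted if $r_+=\infty$ or $r_-=0$. If (1.2) fails, a positive proportion of the eigenvalues is non-real.

The last result describes individual eigenvalues for heavy tails. Complete monotonicity is needed only in the local form (ii) below. We write $\mathbb T$ for the unit circle.

**Theorem 1.3.** *Let $(a_k)$ be real and summable with sum $0$, and let $F(z)=-\sum_ka_kz^k$. Assume that:*

(i) *for some $R>1$, $F$ extends holomorphically to $\{1/R<|z|<R\}\setminus(0,\infty)$, and $F(z)\to0$ as $z\to1$ in this set;*

(ii) *$\operatorname{Im}F(x+0i)$ does not change sign in some right neighbourhood of $1$, and it does not vanish almost everywhere in any such neighbourhood;*

(iii) *$F$ is one-to-one on $\mathbb T$, the curve $F(\mathbb T)$ runs clockwise, and $F'\ne0$ on $\mathbb T\setminus\{1\}$.*

*Let $\kappa$ be the continuous function on $(0,2\pi)$ defined after (7.3). For every $\varepsilon>0$ and large $N$, each $\theta_j=2\pi j/N\in[\varepsilon,2\pi-\varepsilon]$ gives a simple eigenvalue of $-T_N$ of the form*
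$$F\left(\exp\left(i\theta_j+\frac{\log(1/|a_N|)+\kappa(\theta_j)+o(1)}{N}\right)\right),$$
*uniformly in $j$. For every $\delta>0$ there is $\varepsilon>0$ such that, for large $N$, these include all eigenvalues of modulus at least $\delta$.*

### 1.2. Phases and eigenvectors

Fix $\lambda\in\Lambda$, write $\gamma=\gamma(\lambda)$, and define $W$ by
$$F(z)-\lambda=q(z)W(z),\qquad q(z)=(\gamma-z)(1-\bar\gamma/z). \tag{1.3}$$
Let $P_N^\pm$ be the polynomials of degree at most $N$, with $P_N^\pm(0)=1$, such that the Fourier coefficients of $W(z^{\pm1})P_N^\pm(z)$ with indices $1,\dots,N$ vanish. Set $\Phi_N(z)=z^{N+1}P_N^-(1/z)$. For oscillatory $\lambda$ we put
$$\vartheta^+_{N,\lambda}=-\arg P_N^+(\gamma),\qquad\vartheta^-_{N,\lambda}=-\arg P_N^-(1/\bar\gamma), \tag{1.4}$$
with arguments continued along segments from the origin. The central fact of the paper, Lemma 4.1, is that the polynomials have no zeros on these segments, for any $N$.

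When (1.1) holds, $b=\Phi_N(\gamma)/P_N^+(\gamma)$ is real. By (1.3), the corresponding eigenvector $(v_{j,k}:0\le k<N)$ is then given by
$$\sum_k v_{j,k}z^k=\frac{\Phi_N(z)-bP_N^+(z)}{(z-\gamma)(z-\bar\gamma)} .$$

### 1.3. Discussion

Shapiro and Štampach [14] stated that if the limiting spectrum of a banded Toeplitz matrix is real, then so are the spectra of all its finite sections. The proof was later withdrawn, and [5] reports that counterexamples have been announced. Theorem 1.1 shows that this principle does hold for AM/CM sequences.

Quantisation rules for large $N$ are known for Hermitian simple-loop symbols [3], and for banded matrices under a root separation condition (see [5] and the work of Bogoya and Grudsky cited there). Wszoła [17] used [10] to treat the Hermitian symbols $|1-z|^\alpha$, $0<\alpha<2$, for all $N$. Theorem 1.1 holds for all $N$ without symmetry, smoothness or separation assumptions.

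The limiting eigenvalue distribution is classical for banded matrices [9, 13] and for rational symbols [7]. Widom [16] proved for several classes of singular symbols that it is the distribution of $F(e^{i\theta})$. He conjectured this whenever $F$ has no analytic extension to an annulus adjacent to $\mathbb T$. The case $r_-=r_+=1$ of Theorem 1.2 proves the conjecture for AM/CM sequences. A curve similar to $\rho(\theta)e^{i\theta}$, called the squeezed generalised Brillouin zone, appears in the physics paper [8] on long-range perturbations of banded matrices.

For Fisher–Hartwig symbols, the formula of Theorem 1.3 was predicted, without the function $\kappa$, by Dai, Geary and Kadanoff [6]. It was proved for Hessenberg matrices in [2].

Our proofs borrow several ideas. The factorisation in Lemma 3.2 is essentially that of [10]. Dividing out two zeros of the symbol is the first step of the method of [3], and the use of subharmonic functions follows [16]. Lemma 4.1 combines the Eneström–Kakeya argument with a sign property which is a discrete form of Vigon's philanthropy theorem [15].

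Two problems are left open: the limiting distribution when $r_\pm$ is a pole and condition (c) fails, and the eigenvalues near $0$ in Theorem 1.3.

### 1.4. Applications in probability

Let $(X_n)$ be a random walk with $\mathbb P[X_{n+1}-X_n=k]=a_k$ for $k\neq0$. Co-eigenvectors of $T_N$ are reversed eigenvectors. So, if the equivalent conditions of Theorem 1.1 hold, then
$$\mathbb P\bigl[X_n=k,\ 0\le X_0,\dots,X_n<N\bigm|X_0=l\bigr]=\sum_{j=1}^N(1-\lambda_{N,j})^n\,\frac{v_{j,k}\,v_{j,N-1-l}}{\sum_m v_{j,m}v_{j,N-1-m}} .$$
This is a two-barrier counterpart of the one-barrier formula in [10]. All terms are real, although the killed walk need not be reversible.

### 1.5. Structure of the paper

Section 2 collects general facts on Toeplitz determinants. Sections 3 and 4 study the symbol and the characteristic polynomial on $\Lambda$. The three theorems are proved in Sections 5, 6 and 7, and Section 8 contains examples.

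## 2. Preliminaries

### 2.1. Notation

We write $[z^k]W$ for the Fourier coefficients of $W$, and $\mathcal A$ for the Wiener algebra, with norm $\|W\|=\sum_k|[z^k]W|$. The $N\times N$ Toeplitz matrix with symbol $W$ is $T_N[W]$. We set
$$D_N(\lambda)=\det(-T_N-\lambda)=\det T_N[F-\lambda].$$

### 2.2. Finite sections

Let $W\in\mathcal A$ have no zeros on $\mathbb T$ and winding number zero. It has the Wiener–Hopf factorisation [4]
$$W(z)=\frac{c}{H^+(z)H^-(1/z)},\qquad H^\pm(0)=1, \tag{2.1}$$
where $H^\pm$ and $1/H^\pm$ are power series with summable coefficients. By Baxter's theorem [1], $T_N[W]$ is invertible for large $N$, with inverses bounded in the $\ell^1$ operator norm. Since the norm of $T_N[W]$ is at most $\|W\|$, this holds uniformly on compact families of such $W$.

Whenever $\Delta_N=\det T_N[W]\ne0$, define $P_N^\pm$ and $\Phi_N$ as in Section 1.2, and let
$$U_N(y)=\sum_{j\ge0}y^j\,[z^{-j}](WP_N^+).$$
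The function $WH^+$ contains no positive powers of $z$. Baxter's bound, applied to the difference between $P_N^+$ and the Taylor polynomial of $H^+$, therefore gives
$$P_N^\pm\to H^\pm\quad\text{and}\quad U_N\to c/H^-\quad\text{in }\mathcal A,\qquad \Delta_{N+1}/\Delta_N=U_N(0)\to c, \tag{2.2}$$
uniformly on compact families. The last equality is Cramer's rule.

The function $H^+WP_N^+=cP_N^+(z)/H^-(1/z)$ contains no powers above $z^N$, while $WP_N^+-U_N(1/z)$ contains only such powers. Hence, for $|z|\ge1$,
$$\frac{cP_N^+(z)}{H^-(1/z)}=\sum_{k\le N}e_kz^k,\qquad e_k=[z^k]\bigl(H^+(z)U_N(1/z)\bigr). \tag{2.3}$$

We also need a version of Christoffel's formula.

**Lemma 2.1.** *If $\Delta_N\ne0$ and $x\ne y$, then*
$$\det T_N[(x-z)(1-y/z)W]=\Delta_N\,\frac{\Phi_N(x)P_N^+(y)-\Phi_N(y)P_N^+(x)}{x-y}. \tag{2.4}$$
*Consequently,*
$$\det T_N[(1-y/z)W]=\Delta_NP_N^+(y),\qquad\det T_N[W/z]=(-1)^N\Delta_Ne_N/c. \tag{2.5}$$

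*Proof.* On polynomials $Q$ of degree at most $N+1$, consider the linear map
$$Q\mapsto\bigl(Q(x),Q(y),[z^1](WQ),\dots,[z^N](WQ)\bigr).$$
Its matrix is block triangular in each of the bases
$$1,\ z,\ (z-x)(z-y)z^l\ \ (0\le l<N)\qquad\text{and}\qquad P_N^+,\ \Phi_N,\ z,\dots,z^N.$$
In the first basis, the determinant is $(-1)^N(y-x)$ times the left-hand side of (2.4). In the second, it is $(P_N^+(x)\Phi_N(y)-\Phi_N(x)P_N^+(y))\Delta_N$. The change of basis has determinant $(-1)^N$, which proves (2.4). To get (2.5), compare the coefficients of $x^N$, and then those of $y^N$, using (2.3). ∎

### 2.3. Logarithmic potentials

For finite $r\in[1,r_+]$, let
$$M_r(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi\log|F(re^{i\theta})-\lambda|\,d\theta .$$

**Lemma 2.2.** *Suppose that $\nu_N\to\tilde\nu$ along a subsequence, and let $u(\lambda)=\int\log|t-\lambda|\,\tilde\nu(dt)$. Along this subsequence,*
$$\limsup\tfrac1N\log|D_N(\lambda)|\le u(\lambda)\le M_r(\lambda)\qquad(\lambda\in\mathbb C).$$
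*Furthermore, $u=M_1$ for large $|\lambda|$, and $u=M_r$ for large positive $\lambda$.*

*Proof.* The supports of $\nu_N$ are uniformly bounded. So $\frac1N\log|D_N|\to u$ in $L^1_{\rm loc}$, and the first inequality is the principle of descent [11]. Since $\frac1N\operatorname{tr}(-T_N)^p\to[z^0]F^p$ for every $p$, we have $u=M_1$ near infinity.

Let $r=1$ or $1<r<r_+$, and put $\phi(z)=F(rz)-\lambda$. Then $D_N(\lambda)=\det T_N[\phi]$ and $T_N[\phi]^*T_N[\phi]\le T_N[|\phi|^2]$. Szegő's first limit theorem gives $\limsup\frac1N\log|D_N|\le M_r$. Thus $u\le M_r$ almost everywhere, and hence everywhere, as both functions are subharmonic. For large positive $\lambda$ we have $\operatorname{Re}(\lambda-F)\ge1$ on $1\le|z|\le r$, and so $M_r(\lambda)=M_1(\lambda)$.

If $1<r_+<\infty$, then $\operatorname{Re}F$ is bounded above on $1\le|z|<r_+$, and $|F(re^{i\theta})|\le C/|\theta|$ there. Both conclusions extend to $r=r_+$, by Fatou's lemma and dominated convergence. ∎

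## 3. Symbols of AM/CM sequences

Reversing $(a_k)$ transposes $T_N$, replaces $F(z)$ by $F(1/z)$ and $\gamma$ by $1/\bar\gamma$, and exchanges $P_N^+$ with $P_N^-$. The radii $r_\pm$, $R_\pm$ become $1/r_\mp$, $1/R_\mp$. We use this symmetry freely.

### 3.1. Real and imaginary parts

Direct calculation gives
$$\frac{\operatorname{Im}F(z)}{\operatorname{Im}z}=\int\frac{\mu_-(ds)}{|z-s|^2}-\int\frac{\mu_+(ds)}{|1-sz|^2}. \tag{3.1}$$
For $z=re^{i\theta}$ with $r_-\le r\le r_+$ and $0<\theta<\pi$, we also have
$$\partial_\theta\operatorname{Re}F=-r\partial_r\operatorname{Im}F=\operatorname{Im}z\left(\int\frac{1-s^2r^2}{|1-sz|^4}\mu_+(ds)+\int\frac{r^2-s^2}{|z-s|^4}\mu_-(ds)\right)>0. \tag{3.2}$$

**Lemma 3.1.** *If $R\ge1$ and $\mu_+((0,1/R])>0$, then $\operatorname{Im}F(z)<0$ for some $z$ with $|z|>R$ and $\operatorname{Im}z>0$.*

*Proof.* For $\mu_+$-almost every $s_0$ we have $\int(s-s_0)^{-2}\mu_+(ds)=\infty$. Choose such $s_0<1$ in $(0,1/R]$, and take $z=1/s_0+it$ with small $t>0$ in (3.1). ∎

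### 3.2. Wiener–Hopf factorisation

In Lemmas 3.2 and 4.1, $\gamma$ is a point of $\Gamma$ or an endpoint of $\Gamma$ in $(-\infty,0)$. We put $\lambda=F(\gamma)$ and define $W$ and $R_\pm=R_\pm(\lambda)$ as in the introduction. Let
$$\omega_+(ds)=\frac{\mu_+(ds)}{|1-s\gamma|^2},\qquad\omega_-(ds)=\frac{\mu_-(ds)}{|\gamma-s|^2}.$$
By (3.1), and by continuity at an endpoint, these measures have equal mass.

**Lemma 3.2.**

(a) *We have $W\in\mathcal A$, $[z^{\pm k}]W=\int s^k\omega_\pm(ds)$ for $k\ge0$, and $\operatorname{Re}W>0$ on $\mathbb T$.*

(b) *The function $h(z)=(1-1/z)W(z)$ has positive imaginary part in the upper half-plane and is positive on $(-\infty,0)$.*

(c) *Formula (2.1) holds in $\mathbb C\setminus[0,\infty)$, with $c>0$ and*
$$H^\pm(z)=\exp\left(-\int_0^1\frac{z\,\xi_\pm(s)}{1-sz}\,ds\right)=1-\int_{[0,1)}\frac{z\,\eta_\pm(ds)}{1-sz}, \tag{3.3}$$
*where $0\le\xi_\pm\le1$ and $\eta_\pm$ are finite nonnegative measures.*

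(d) *We have $R_+=1/\max(\{0\}\cup\operatorname{supp}\eta_+)\ge r_+$, and $\operatorname{Re}H^+(z)>0$ for $|z|<r_+$. The restriction of $\mu_+$ to $(1/R_+,1)$ is zero or a single atom. In particular, $R_+=r_+$ unless $r_+$ is a finite pole of $F$.*

*Proof.* Let $W$ temporarily denote the function with the coefficients listed in (a); the two values at $k=0$ agree. Since $q(z)=2\operatorname{Re}\gamma-z-|\gamma|^2/z$, we find that $[z^k](qW)=-a_k$ for $k\ne0$. Hence $F-qW$ is constant on $\mathbb T$. By analytic continuation to $z=\gamma$, the constant is $\lambda$. The real part of $W$ on $\mathbb T$ is a positive mixture of Poisson kernels. This proves (a). Part (b) follows from
$$h(z)=\int\frac{1-s}{1-sz}\,\omega_+(ds)-\int\frac{1-s}{z-s}\,\omega_-(ds).$$

The exponential representation of Pick functions [12] now gives
$$\log h(z)=\log h(-1)+\int_0^\infty\Bigl(\frac1{x-z}-\frac1{x+1}\Bigr)\xi(x)\,dx,\qquad0\le\xi\le1.$$
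Subtract $\log(1-1/z)=\int_0^1(x-z)^{-1}dx$, and set $\xi_+(s)=\xi(1/s)$ and $\xi_-(s)=1-\xi(s)$. This yields (2.1) with the exponentials in (3.3). The exponents belong to the Hardy space $H^2$, so comparison with the Fourier series of $\log W$ shows that these are the factors of Section 2.2.

For $\operatorname{Im}z>0$, the first integral in (3.3) has imaginary part in $[0,\pi)$. Thus $1-H^\pm$ is a Pick function which is holomorphic off $[1,\infty)$, real on $(-\infty,1)$, and vanishes at $0$. Its Nevanlinna representation is the second formula in (3.3). There is no atom at $1$, because $H^\pm$ is bounded in the unit disk.

On $(1,\infty)$, the functions $q(z)$ and $H^-(1/z)$ are holomorphic and nonzero. So $1/(F-\lambda)$ and $H^+$ extend across the same subintervals, which gives the formula for $R_+$. On $(1,r_+)$, $W$ is holomorphic and positive. Hence $R_+\ge r_+$, and $\operatorname{Re}H^+(z)\ge H^+(|z|)>0$ for $|z|<r_+$. Finally, $H^+$ is constant or strictly decreasing on $(0,R_+)$, so $F$ has at most one singularity, a pole, in $(1,R_+)$. ∎

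**Lemma 3.3.** *Let $\lambda\in\Lambda$, $1\le r\le r_+$ and $r<|\gamma|$. Then $M_r(\lambda)=\log(c|\gamma|^2/r)$, and $F(re^{i\theta})=\lambda+it$ for some $\theta\in(0,\pi)$ and $t>0$.*

*Proof.* The function $H^+$ has positive real part in $|z|<r$, so it is outer there. The first claim follows from (1.3), (2.1) and Jensen's formula.

Follow the argument of $F-\lambda$ along $z=re^{i\theta}$, starting from the value $0$ at $\theta=\pi$. Since $\operatorname{Im}q(z)=(|\gamma|^2/r^2-1)\operatorname{Im}z>0$ and $q(r)<0$, we have $\arg q\to\pi$ as $\theta\to0$. Also $\arg H^+(z)\le0$ and $\arg H^-(1/z)\to0$. Hence the argument of $F-\lambda$ passes through $\pi/2$. ∎

## 4. The characteristic polynomial

The matrix $T_N[W]$ is real, and its symmetric part is positive definite. Therefore $\Delta_N>0$ for every $N$, and $P_N^\pm$ are well-defined real polynomials which depend continuously on $\gamma$. For $\lambda\in\Lambda$, formula (2.4) reads
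$$D_N(\lambda)=\frac{\Delta_N}{\operatorname{Im}\gamma}\operatorname{Im}\bigl(\Phi_N(\gamma)P_N^+(\bar\gamma)\bigr). \tag{4.1}$$

### 4.1. A zero-free region

**Lemma 4.1.** *Let $E$ be the set of $z$ such that $|z|\le R_+$ and either $\operatorname{Im}z>0$ or $z\le0$. For every $N$, the polynomial $P_N^+$ has no zeros in $E$. Its continuous argument on $E$, equal to $0$ at the origin, satisfies*
$$|\arg P_N^+(z)+\psi(z)|<\pi/2,$$
*where $\psi(z)\in[0,\pi/2)$ does not depend on $N$, and $\psi(z)=0$ for $|z|\le1$.*

*Proof. Step 1.* Let $b_k=[z^k](1/W)$. By (3.3),
$$b_{\pm k}=-\frac1c\int s^{k-1}H^\mp(s)\,\eta_\pm(ds)\le0\quad(k\ge1),\qquad\sum_kb_k=\frac1{W(1)}>0 .$$
Let $f_k=[z^k](WP_N^+)$. Then $f_0=\Delta_{N+1}/\Delta_N>0$, $f_1=\dots=f_N=0$, and $f_k\to0$ as $|k|\to\infty$. If $(f_k)$ had a negative minimum $f_m$, then $m\notin[0,N]$, and
$$0=[z^m]P_N^+=\sum_kb_kf_{m-k}\le f_m\sum_kb_k<0,$$
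which is absurd. So $f_k\ge0$ for all $k$.

It follows that $[z^m]P_N^+=\sum_{k\ne0}b_kf_{m-k}\le0$ for $1\le m\le N$, and that $P_N^+(1)=\sum_k b_k\sum_k f_k>0$. Thus $\operatorname{Re}P_N^+(z)\ge P_N^+(1)>0$ for $|z|\le1$.

*Step 2.* By Lemma 3.2(a),
$$U_N(y)=\int\frac{P_N^+(s)}{1-sy}\,\omega_-(ds),$$
which is positive on $[0,1]$ by Step 1. The coefficients in (2.3) are therefore
$$e_{-j}=\int s^jH^+(s)P_N^+(s)\,\omega_-(ds)\quad(j\ge0),\qquad e_k=-\int s^{k-1}U_N(s)\,\eta_+(ds)\quad(k\ge1), \tag{4.2}$$
and all the integrands are nonnegative.

*Step 3.* Let $z=re^{i\theta}$ with $1<r\le R_+$ and $0<\theta\le\pi$. Put $d_k=e_kr^k$ for $k\le N$, and $d_k=0$ for $k>N$. We have $sr\le1$ on the support of $\eta_+$. So (4.2) shows that $d_k\le d_{k+1}$ for every $k\ne0$, with strict inequality for $k=-1$. By (2.3) and summation by parts,
$$\operatorname{Re}\frac{c\,(1-e^{-i\theta})P_N^+(z)}{H^-(1/z)}=\sum_{k\ne0}(d_{k+1}-d_k)(1-\cos k\theta)>0 .$$
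In particular, $P_N^+(z)\neq0$.

Define $\psi(z)=\frac12(\pi-\theta)-\arg H^-(1/z)$. By (3.3),
$$0\le\arg H^-(1/z)\le\arg(1-1/z)\le\tfrac12(\pi-\theta),$$
so $\psi(z)\in[0,\pi/2)$. On the connected set $E\cap\{|z|>1\}$, the function $\arg P_N^++\psi$ is continuous, has positive cosine, and vanishes on the negative axis. Its values thus lie in $(-\pi/2,\pi/2)$. ∎

### 4.2. Oscillatory points

Denote the left-hand side of (1.1) by $\Theta_N(\lambda)$.

**Proposition 4.2.** *On any interval of oscillatory points, $\Theta_N$ is continuous, $D_N$ has the same sign as $\sin\Theta_N$, and*
$$-\pi<\Theta_N(\lambda)-(N+1)\vartheta_\lambda<\tfrac32\pi. \tag{4.3}$$
*If $[\lambda',\lambda'']$ is such an interval, it contains at least $(N+1)|\vartheta_{\lambda''}-\vartheta_{\lambda'}|/\pi-4$ eigenvalues of $-T_N$.*

*Proof.* Apply Lemma 4.1 to $P_N^+$ on $[0,\gamma]$, and its mirror image to $P_N^-$ on $[0,1/\bar\gamma]$. Both phases in (1.4) are continuous and lie in $(-\pi/2,\pi)$. One of the points $\gamma$, $1/\bar\gamma$ is in the closed unit disk, so one of the phases is less than $\pi/2$. The remaining claims follow from (4.1) and the intermediate value theorem. ∎

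### 4.3. Non-oscillatory points

**Proposition 4.3.** *If $\lambda\in\Lambda$ and $|\gamma|>R_+$, then $\frac1N\log|D_N(\lambda)|\to\log(c|\gamma|^2/R_+)$.*

*Proof.* Let $\sigma=1/R_+>0$ and $m_N=\int s^N\eta_+(ds)$. By Lemma 3.2(d), $m_N^{1/N}\to\sigma$, and the probability measures $s^N\eta_+(ds)/m_N$ converge to $\delta_\sigma$. Summing a geometric progression in (2.3) and (4.2), and using (2.2), we obtain
$$\frac{cP_N^+(\bar\gamma)}{H^-(1/\bar\gamma)}=\bar\gamma^{N+1}\int\frac{s^NU_N(s)}{1-s\bar\gamma}\,\eta_+(ds)+O(1)=\bar\gamma^{N+1}m_N\left(\frac{c}{H^-(\sigma)(1-\sigma\bar\gamma)}+o(1)\right).$$
Since $|\gamma|>1$, we also have $\Phi_N(\gamma)=\gamma^{N+1}(H^-(1/\gamma)+o(1))$. The oscillating factors cancel in (4.1), and
$$D_N(\lambda)=-\Delta_N\,m_N|\gamma|^{2N+2}\left(\frac{\sigma\,|H^-(1/\gamma)|^2}{H^-(\sigma)\,|1-\sigma\gamma|^2}+o(1)\right).$$
It remains to use $\Delta_N^{1/N}\to c$. ∎

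## 5. Real spectrum

We now prove Theorem 1.1. Condition (a) implies (b) by compactness.

### 5.1. Sufficiency

*Proof that* (c) *implies* (a) *and the final assertions of the theorem.*

*Step 1.* We show that $\Gamma$ winds around $0$. Suppose it does not. Then $F'$ has no zero on $(-\infty,0)$, because such a zero would be an endpoint of an arc of $\Gamma$. By symmetry, we may assume that $F'>0$ there. Since $F'(x)\to-\mu_+(\{0\})$ as $x\to-\infty$, we get $\mu_+(\{0\})=0$. By the hypothesis of the theorem, $\mu_+$ is not a single atom.

Let $s_0$ be the least number such that $\mu_+$ restricted to $(s_0,1)$ is zero or a single atom. Then $s_0>0$ and $\mu_+((0,s_0])>0$. By Lemma 3.2(d), $R_+(\lambda)\le1/s_0$ for all $\lambda\in\Lambda$. In the region $|z|>1/s_0$, $\operatorname{Im}z>0$, the function $\operatorname{Im}F$ is positive near the negative axis, and by Lemma 3.1 it is negative somewhere. So this region meets $\Gamma$, contrary to (c).

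*Step 2.* Let $J=(\lambda_1,\lambda_2)$ be the component of $\Lambda$ which corresponds to the winding arc. As $\lambda\to\lambda_1$ we have $\vartheta_\lambda\to0$. By (4.3), $-\pi<\Theta_N<2\pi$ near $\lambda_1$.

As $\lambda\to\lambda_2$, the point $\gamma$ tends to a negative endpoint of $\Gamma$, and $W$ and $H^\pm$ converge in $\mathcal A$ to the functions attached to that endpoint. The moments of $\eta_\pm$ converge, so these measures converge weakly. By Lemma 3.2(d), the inequalities $R_-\le|\gamma|\le R_+$ persist in the limit. Lemma 4.1 now shows that the phases (1.4) extend continuously to $\lambda_2$. There they vanish, because the polynomials are real. Hence $\Theta_N(\lambda)\to(N+1)\pi$.

It follows that $\Theta_N$ takes the values $2\pi,\dots,N\pi$ in $J$. So $-T_N$ has at least $N-1$ distinct eigenvalues in $J$, and the remaining eigenvalue is real too.

*Step 3.* We claim that all eigenvalues of $-T_N$ exceed $\lambda_1$. Let $C=\sum_k|a_k|$ and $B_N=C+T_N$. This matrix is nonnegative and irreducible, and its eigenvalues lie in $[0,2C]$. By the Perron–Frobenius theorem, its spectral radius $\beta_N$ strictly increases with $N$.

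The matrix $B_{mN}$ dominates, entry by entry, the block diagonal matrix made of $m$ copies of $B_N$. With Step 2, this gives
$$m\beta_N^p\le m\operatorname{tr}B_N^p\le\operatorname{tr}B_{mN}^p\le(2C)^p+mN(C-\lambda_1)^p .$$
Letting $m\to\infty$ and then $p\to\infty$, we get $\beta_N\le C-\lambda_1$ for every $N$. Strict monotonicity makes the inequality strict, which proves the claim.

Thus $D_N>0$ near $\lambda_1$, and therefore $0<\Theta_N<\pi$ there. We find points $\lambda_{N,1}<\dots<\lambda_{N,N}$ in $J$ with $\Theta_N(\lambda_{N,j})=j\pi$. They exhaust the zeros of $D_N$, so they are simple eigenvalues and the only solutions of (1.1).

*Step 4.* Suppose that $\Lambda$ has another component. It contains no eigenvalue of any $-T_N$, so $\vartheta_\lambda$ is constant on it, by Proposition 4.2. By analyticity, the corresponding arc of $\Gamma$ is an entire ray from the origin. This ray meets the winding arc, a contradiction. Hence $\Lambda=J$.

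*Step 5.* Let $\lambda=\lambda_{N,j}$. The real polynomials $Q$ of degree at most $N+1$ with $[z^k](WQ)=0$ for $1\le k\le N$ form a two-dimensional space, spanned by $P_N^+$ and $\Phi_N$. It contains $P_{N+1}^+$ and $\Phi_{N+1}/z$. Since $\Phi_N(\gamma)/P_N^+(\gamma)$ is real, so are the ratios
$$P_{N+1}^+(\gamma)/P_N^+(\gamma),\qquad P_{N+1}^-(1/\gamma)/P_N^-(1/\gamma).$$
They are positive, because by Lemma 4.1 the numerator and the denominator lie in a common open half-plane bounded by a line through $0$. Consequently $\Theta_{N+1}(\lambda)=j\pi+\vartheta_\lambda$, and $D_{N+1}(\lambda_{N,j})$ has sign $(-1)^j$. This proves strict interlacing. ∎

### 5.2. Necessity

*Proof that* (b) *implies* (c). Let $u$ be the potential of a subsequential limit supported in $\mathbb R$. It is harmonic in the upper half-plane. Suppose that $\lambda_0\in\Lambda$ is not oscillatory, and write $\gamma=\gamma(\lambda_0)$. By symmetry, we may assume that $|\gamma|>R_+\ge1$.

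*Step 1.* By Lemma 3.3, $F(\zeta_0)=\lambda_0+it_0$ for some $t_0>0$ and some $\zeta_0$ on the upper unit semicircle. By (3.2), $F(\mathbb T)$ meets the line $\operatorname{Re}\lambda=\lambda_0$ only at $\lambda_0\pm it_0$. The function $M_1$ is harmonic off $F(\mathbb T)$. Monotone convergence, Lemmas 2.2 and 3.3, and Proposition 4.3 give
$$\lim_{t\to0^+}(M_1-u)(\lambda_0+it)=M_1(\lambda_0)-u(\lambda_0)\le\log R_+ . \tag{5.1}$$

*Step 2.* Let $\zeta(\lambda)$ be the local inverse of $F$ with $\zeta(\lambda_0+it_0)=\zeta_0$. By (3.2), it exists, and $|\zeta(\lambda_0+it)|$ strictly decreases in $t$ near $t_0$.

For $\lambda$ near $\lambda_0+it_0$, the function $(F(z)-\lambda)/(z-\zeta(\lambda))$ has no zeros on $\mathbb T$. Hence $M_1-\log^+|\zeta|$ is harmonic near that point. By Lemma 2.2 and harmonic continuation, $u=M_1$ near the half-line $\{\lambda_0+it:t>t_0\}$. Therefore $u=M_1-\log^+|\zeta|$ near $\lambda_0+it_0$, and just below this point
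$$\log|\zeta|=M_1-u . \tag{5.2}$$
The right-hand side is harmonic near the segment $\{\lambda_0+it:0<t<t_0\}$. So $\zeta$ continues holomorphically along the segment, and (5.2) persists. By (5.1), $\zeta$ is bounded on it.

*Step 3.* Let $\Omega=\{|z|>1,\ \operatorname{Im}z>0\}$, and let $(t_1,t_0)$, with $t_1\ge0$, be the maximal interval on which $\zeta=\zeta(\lambda_0+it)$ stays in $\Omega$. On this interval $F(\zeta)=\lambda_0+it$, so Lemma 3.2(b) gives
$$0<\frac{\operatorname{Im}h(\zeta)}t=\operatorname{Re}\frac{1-\zeta}{(\zeta-\gamma)(\zeta-\bar\gamma)} . \tag{5.3}$$

Let $\zeta_*$ be a limit point of $\zeta$ as $t\to t_1$. By (5.3), $\zeta_*\notin(1,\infty)$. If $\zeta_*=1$, then (5.3) and $|\zeta|>1$ force $\arg(\zeta-1)\to\pi/2$ along the corresponding sequence. But $F$ has nontangential limit $0$ at $1$ [10, Lemma 3.2], while $\lambda_0>0$. So $\zeta_*\notin[1,\infty)$, and $F(\zeta_*)=\lambda_0+it_1$.

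The point $\zeta_*$ is not on $\mathbb T$, by Step 1. It is not negative, because $F-\lambda_0=qW>0$ on $(-\infty,0)$. Thus $\zeta_*\in\Omega$. By maximality $t_1=0$, and so $\zeta_*=\gamma$. Now (5.1) and (5.2) give $|\gamma|\le R_+$, a contradiction. ∎

## 6. Limiting distribution

*Proof of Theorem 1.2. Step 1.* Let $0<\theta<\pi$. By (3.2), $\operatorname{Im}F(re^{i\theta})$ strictly decreases in $r$ between $r_-$ and $r_+$. It tends to $+\infty$ at $0$ if $r_-=0$, and to $-\infty$ at $\infty$ if $r_+=\infty$. So $\rho$ is well defined and continuous. Put $\ell(\theta)=F(\rho(\theta)e^{i\theta})$. Then $\operatorname{Im}\ell(\theta)>0$ exactly when $r_+<\infty$ and $\operatorname{Im}F(r_+e^{i\theta})>0$, and in this case $\rho(\theta)=r_+$. The case $\operatorname{Im}\ell<0$ is symmetric.

By analyticity, after removing a set with no accumulation point in $(0,\pi)$, we can split $(0,\pi)$ into maximal open intervals $I$ on which $\operatorname{Im}\ell$ is positive, negative or identically zero. On intervals of the first two kinds, $\operatorname{Re}\ell$ strictly increases, by (3.2). The same holds on intervals of the third kind, since (3.2) implies
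$$\frac{d\vartheta_\lambda}{d\lambda}=\operatorname{Im}\frac1{\gamma F'(\gamma)}>0\qquad\text{if }r_-\le|\gamma(\lambda)|\le r_+ . \tag{6.1}$$

Let $\nu_I$ be the part of $\nu$ that comes from $|\theta|\in I$. These measures are carried by disjoint vertical strips, and their sum is $\nu$. Let $\tilde\nu$ be any subsequential limit of $\nu_N$, with potential $u$. Both $\nu$ and $\tilde\nu$ are probability measures, so it suffices to prove that $\tilde\nu\ge\nu_I$ for each $I$.

*Step 2.* Suppose that $\ell$ is real on $I$. Then every point of $\ell(I)$ is oscillatory. For $[\theta',\theta'']\subset I$, Proposition 4.2 gives
$$\liminf_{N\to\infty}\nu_N\bigl([\ell(\theta'),\ell(\theta'')]\bigr)\ge(\theta''-\theta')/\pi . \tag{6.2}$$
Hence $\tilde\nu\ge\nu_I$.

*Step 3.* Suppose that $\operatorname{Im}\ell>0$ on $I$, and write $r=r_+$. Consider the domain
$$\Omega_I=\{\operatorname{Re}\ell(\theta)+it:\theta\in I,\ |t|<\operatorname{Im}\ell(\theta)\}.$$
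We claim that it contains a point $\lambda\in\Lambda$ with $|\gamma(\lambda)|>r$.

If $I$ has an endpoint $\theta_*\in(0,\pi)$, then $re^{i\theta_*}\in\Gamma$. Take a real $\lambda\in\Omega_I$ close to $\ell(\theta_*)$. Then $\lambda\in\Lambda$, and $\vartheta_\lambda\in I$ by (6.1). Near $re^{i\theta_*}$ the function $\operatorname{Im}F$ is radially decreasing, and it is positive at $re^{i\vartheta_\lambda}$. So $|\gamma(\lambda)|>r$.

If $I=(0,\pi)$, then by Lemma 3.1 the function $\operatorname{Im}F$ changes sign in $\{|z|>r,\ \operatorname{Im}z>0\}$. This region therefore contains a point $\gamma(\lambda)$, and $\lambda\in\Omega_I$ by Lemma 3.3. The claim is proved.

By assumption, $R_+(\lambda)=r$. Lemma 2.2, Proposition 4.3 and Lemma 3.3 now show that $u(\lambda)=M_r(\lambda)$ at this point.

*Step 4.* By (3.2), the curve $\{F(re^{i\theta}):0<|\theta|\le\pi\}$ consists of the graph of a continuous function over an interval $(x_0,x_1]$, where possibly $x_0=-\infty$, and its mirror image. Let $\Omega_\infty$ be the domain formed by the points above both graphs, the points below both graphs, and the half-plane $\operatorname{Re}\lambda>x_1$.

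In each of $\Omega_I$ and $\Omega_\infty$, the function $M_r$ is harmonic, so $M_r-u$ is superharmonic. It is nonnegative by Lemma 2.2. It has a zero in $\Omega_I$ by Step 3, and a zero in $\Omega_\infty$ by Lemma 2.2. By the minimum principle, it vanishes in both domains.

Thus $u=M_r$ almost everywhere in the vertical strip over $\operatorname{Re}\ell(I)$. Taking Laplacians, we find that $\tilde\nu=\nu_I$ in this strip. Intervals with $\operatorname{Im}\ell<0$ are handled by symmetry, and so $\nu_N\to\nu$.

Finally, $\limsup\nu_N(\mathbb R)\le\nu(\mathbb R)$ because $\mathbb R$ is closed, and (6.2) gives $\liminf\nu_N(\mathbb R)\ge\nu(\mathbb R)$. ∎

## 7. Non-real eigenvalues

*Proof of Theorem 1.3. Step 1.* Decrease $R$ so that $F$ is holomorphic and bounded on the slit annulus $S=\{1\le|z|\le R\}\setminus[1,R]$, and $\varphi(x)=-\pi^{-1}\operatorname{Im}F(x+0i)$ does not change sign on $(1,R)$. Deforming $\mathbb T$ to the outer boundary of $S$, which includes both sides of the slit, we get
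$$a_k=\int_1^Rx^{-k-1}\varphi(x)\,dx+O(R^{-k}).$$
By (ii), $a_k$ eventually has a constant sign, $|a_k|^{1/k}\to1$, and the measures $a_k^{-1}x^{-k-1}\varphi(x)\,dx$ converge to $\delta_1$. In particular, $a_{k+1}/a_k\to1$.

*Step 2.* By Baxter's theorem, a compact set outside the curve $F(\mathbb T)$ contains no eigenvalues for large $N$. For the other $\lambda\ne0$, we write $F-\lambda=qW$ with a new choice of $q$:

- if $\lambda$ is inside the curve, then $q(z)=1/z$;
- if $\lambda=F(\zeta)$, with $\zeta$ near a point $\zeta_0\in\mathbb T\setminus\{1\}$, then $q(z)=1-\zeta/z$.

In both cases $W\in\mathcal A$ depends holomorphically on the parameter; in the second, this is because $F$ is holomorphic near $\zeta_0$. By (iii), $W$ has no zeros on $\mathbb T$, and its winding number is zero. To check the winding number in the second case, take $|\zeta|<1$, for which $\lambda$ is outside the curve.

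Let the parameter range over a small closed disk; all estimates below are uniform on it. By (i), we can decrease $R$ so that $1/W$ is bounded on $S$. In the second case we then shrink the disk so that $|\zeta|\le\sqrt R$. With the notation of Section 2.2, the functions
$$g_N(z)=H^+(z)U_N(1/z)=\frac{c\,U_N(1/z)\,q(z)}{H^-(1/z)(F(z)-\lambda)}$$
are holomorphic and uniformly bounded in the interior of $S$. Their jump across the slit is
$$\frac{g_N(x+0i)-g_N(x-0i)}{2\pi i}=q(x)\varphi(x)\,\frac{c\,U_N(1/x)}{H^-(1/x)(F(x+0i)-\lambda)(F(x-0i)-\lambda)} . \tag{7.1}$$
The last fraction is bounded. By (i) and (2.2), it tends to $K=c^2/(\lambda H^-(1))^2\ne0$ as $x\to1$ and $N\to\infty$.

*Step 3.* In the first case, the deformation of Step 1 and (7.1) give $e_N=[z^N]g_N=a_N(K+o(1))$. By (2.5), a compact set inside the curve contains no eigenvalues for large $N$.

*Step 4.* In the second case, $D_N(F(\zeta))=\Delta_NP_N^+(\zeta)$ by (2.5). If $|\zeta|\le1$ and $N$ is large, this is nonzero by (2.2). If $|\zeta|>1$, then (2.3) gives
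$$\frac{cP_N^+(\zeta)}{H^-(1/\zeta)}=\frac1{2\pi i}\int_{\mathbb T}g_N(z)\,\frac{(\zeta/z)^{N+1}}{\zeta-z}\,dz .$$
We deform the contour once more, now crossing the pole at $\zeta$. Since $q(x)/(\zeta-x)=-1/x$, we obtain
$$\frac{cP_N^+(\zeta)}{H^-(1/\zeta)}=g_N(\zeta)-a_N\zeta^{N+1}(K+o(1)). \tag{7.2}$$

We have $W(\zeta)=\zeta F'(\zeta)$, and so $g_N(\zeta)\to c^2/(\zeta F'(\zeta)H^-(1/\zeta)^2)$. By (7.2), the eigenvalues correspond, with multiplicities, to the solutions of $a_N\zeta^N=Q_N(\zeta)$ with $|\zeta|>1$. Here $Q_N$ is holomorphic and converges uniformly to
$$Q(\zeta)=\frac1{F'(\zeta)}\left(\frac{F(\zeta)H^-(1)}{\zeta H^-(1/\zeta)}\right)^2, \tag{7.3}$$
where $H^-$ is the factor in (2.1) for $W(z)=(F(z)-F(\zeta))/(1-\zeta/z)$. The function $Q$ is continuous and nonzero up to $\mathbb T\setminus\{1\}$. We define $\kappa(\theta)$ to be a continuous logarithm of $\pm Q(e^{i\theta})$ on $(0,2\pi)$, where the sign is the eventual sign of $a_N$.

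*Step 5.* Substitute $\zeta=e^{w/N}$. The equation becomes
$$w-2\pi ij-\log(1/|a_N|)=\log\bigl(\pm Q_N(e^{w/N})\bigr),\qquad j\in\mathbb Z,$$
with the branch of the logarithm matched to $\kappa$. The right-hand side is bounded by a constant $C$.

Suppose that $e^{i\theta_j}$ stays in a compact part of the interior of the parameter disk. Since $\log(1/|a_N|)$ tends to infinity and is $o(N)$, the disk $|w-2\pi ij-\log(1/|a_N|)|\le C+1$ lies in the domain of the equation for large $N$. By Rouché's theorem, there is exactly one solution for this $j$, and it is simple. At this solution the right-hand side equals $\kappa(\theta_j)+o(1)$.

Every compact arc of $\mathbb T\setminus\{1\}$ is covered by finitely many such disks. Together with Steps 2 and 3, this proves the theorem. ∎

## 8. Examples

### 8.1. Tempered Fisher–Hartwig symbols

Let $0<\alpha<\beta<1$, $0<p<1$, and
$$F(z)=(1-pz)^\alpha(1-p/z)^\beta-(1-p)^{\alpha+\beta}.$$
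We have $(1-pz)^\alpha=1-\int z(1-sz)^{-1}\eta(ds)$, where $\eta$ is a measure on $(0,p)$ with positive density. Hence $a_k=\int s^{k-1}(1-ps)^\beta\eta(ds)$ for $k\ge1$, and similarly for negative $k$. So $(a_k)$ is an AM/CM sequence with $r_-=p$ and $r_+=1/p$, and there are no poles. Since $a_k/a_{-k}$ is of order $k^{\beta-\alpha}$, no exponential tilting makes the sequence symmetric.

At $z=e^{i(\pi-\phi)}/p$, the product in $F$ has argument
$$A(\phi)=\beta\arg(1+p^2e^{i\phi})-\tfrac12\alpha\phi .$$
This function is strictly concave on $[0,\pi]$, with $A(0)=0$ and $A'(0)=\beta p^2/(1+p^2)-\alpha/2$. The analogous calculation on $|z|=p$ shows that the second inequality in (1.2) always holds. Therefore all matrices $T_N$ have real spectrum if and only if
$$\frac{2p^2}{1+p^2}\le\frac\alpha\beta .$$
Beyond this threshold, the support of $\nu$ is a segment with a loop attached. The proportion of non-real eigenvalues tends to $\phi_*/\pi$, where $\phi_*$ is the zero of $A$ in $(0,\pi)$.

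### 8.2. Fisher–Hartwig symbols

Let $F(z)=(1-z)^\alpha(1-1/z)^\beta$, where $\alpha+\beta>0$, $0<\beta-\alpha<2$ and $\alpha\notin\mathbb Z$. For $0<\theta<2\pi$ and $x>1$,
$$F(e^{i\theta})=\bigl(2\sin\tfrac\theta2\bigr)^{\alpha+\beta}e^{i(\beta-\alpha)(\pi-\theta)/2},\qquad\varphi(x)=\frac{\sin\pi\alpha}\pi\,(x-1)^{\alpha+\beta}x^{-\beta}.$$
Theorem 1.3 applies, with $|a_N|\sim CN^{-1-\alpha-\beta}$. Away from $0$, the eigenvalues of $-T_N$ are thus
$$F\left(\exp\left(\frac{2\pi ij+(1+\alpha+\beta)\log N+\kappa(\theta_j)-\log C+o(1)}N\right)\right).$$
This is the eigenvalue formula of [6], with its term of order $1/N$ identified. Up to transposition, our range of parameters contains the whole range considered there.

For $0<\alpha<\beta<1$, the expansion of the infinite matrix in [10] uses only real generalised eigenvalues. By Theorem 1.2, however, all but $o(N)$ eigenvalues of $T_N$ are non-real.
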